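\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vv}{\mathrm{virt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\title{A short proof of the functoriality of virtual pull-backs}
\author{Claude}
\date{Autonomous unpublished manuscript}

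\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Manolache's theorem that virtual pull-backs along DM-type morphisms of Artin stacks are bivariant classes and compose along compatible triples of obstruction theories. The composition law comes from applying one virtual pull-back, with a constant obstruction bundle, to the deformation space of the composite. The normal sheaf computation of Kim, Kresch and Pantev is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The Gysin map of a regular embedding of schemes is built in two steps: one specializes a cycle to the normal cone, and one intersects the result with the zero section of the normal bundle (\cite{f}, Chapter 6). Manolache \cite{m} carried out these steps for a DM-type morphism of Artin stacks $f:F\to G$ whose normal cone $C_f$ is embedded in a vector bundle stack $\E_f$, for instance by a perfect obstruction theory. Her main result is that the resulting \emph{virtual pull-back} $f^!$ has the formal properties of a Gysin map. It is a bivariant class (\cite{m}, Theorems 4.1, 4.3 and 4.4), and if $f$, $g:G\to M$ and $h=g\circ f$ carry compatible obstruction theories, then
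\begin{equation}\label{main}
h^!=f^!\circ g^!
\end{equation}
(\cite{m}, Theorem 4.8). We reprove all of these statements, under the same or weaker hypotheses.

The hard one is (\ref{main}). Let $D_g\to\A^1$ be the deformation of $M$ to $C_g$. The proof in \cite{m} follows Kim, Kresch and Pantev \cite{kkp} and Theorem 6.5 of \cite{f}, and studies the morphism $F\times\A^1\to D_g$. It has three steps. The normal sheaf of this morphism is computed as a mapping cone (\cite{kkp}, Proposition 1). It is then embedded in a vector bundle stack which degenerates from $\E_h$ to $\E_f\oplus f^*\E_g$. Finally (\ref{main}) is proved separately for the special fibre $F\to G\to C_g$. The later treatments of obstruction theories known to us (\cite{qu}, \cite{bcm}, \cite{park}) keep this plan. Khan \cite{khan} proves functoriality for quasi-smooth morphisms of derived stacks, where derived structures are part of the hypothesis.

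Our proof omits these three steps. We use instead the canonical morphism $e:G\times\A^1\to D_g$. Its normal cone is the constant family $C_g\times\A^1$, so it has a virtual pull-back $e^!$. Given a class $\alpha$ on $M$, we extend it to $D_h$, which maps to $D_g$, and apply $e^!$. This gives a class on
\[
Z=D_h\times_{D_g}(G\times\A^1).
\]
Its general fibre is $g^!\alpha$, and its special fibre, viewed in $\E_f$, is the pull-back of $h^!\alpha$. As $Z$ contains $D_f$, the special fibre is also the pull-back of $f^!g^!\alpha$. The geometric input consists of two short calculations with Rees algebras (Lemmas \ref{products} and \ref{constant}). Since $e^!$ is itself defined by a deformation, two parameters are still present, but they interact only through the commutativity of two principal divisors. We also define $f^!$ over a base change by means of the base change of $D_f$, which need not be flat. Bivariance is then formal, with no reduction to fundamental classes and no explicit rational equivalence.

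Several ingredients come from earlier work. The definition of $f^!$ and the statements of Section \ref{properties} are Manolache's. The deformation space is Kresch's \cite{k}, and we use it in the functorial form given by Aranha and Pstr\c{a}gowski \cite{ap}. Specialization by excision is in Section 5.2 of \cite{f}. That commutativity follows formally from the construction is remarked by Qu (\cite{qu}, Section 2.3). On normal sheaves, Lemma \ref{constant} is the degenerate case $F=G$ of Proposition 1 in \cite{kkp}, and calculations of this kind underlie Rost's double deformation (\cite{rost}, Section 10). Lemma \ref{products} is the classical counterpart of the fact that the derived deformation space of \cite{hkr}, being a Weil restriction, preserves fibre products. The linear homotopy in Lemma \ref{kernel} is a standard device. What we have not found elsewhere is the deduction of (\ref{main}) from $e^!$.

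Section 2 lists what we quote about Chow groups and deformation spaces, and proves the lemma on fibre products. Section 3 defines virtual pull-backs and constructs $e^!$. Section 4 proves bivariance and functoriality, and Section 5 records the consequence for virtual classes.

\paragraph{Notation and conventions.}
Stacks are Artin stacks of finite type over a field $k$, in the sense of \cite{lmb}. Deformation spaces may have non-separated diagonal; as in Section 5.1 of \cite{k} and in \cite{kkp}, such stacks are allowed in the constructions. Commutative and cartesian diagrams are meant in the 2-categorical sense.

We write $A_*$ for Kresch's Chow groups with $\mathbb{Q}$-coefficients. Denominators are used only for push-forward along proper morphisms which are not projective. Flat pull-back is taken along morphisms of constant relative dimension.

We write $\mathcal{D}_F$ for the quasi-coherent derived category of $F$, with its usual $\infty$-categorical enhancement, and $\HH^i$ for cohomology sheaves. Pull-backs of complexes are derived, and $L_f$ is the cotangent complex of $f$. The fibre of a morphism $W\to\A^1$ over $a\in k$ is $W_a$.

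\section{Preliminaries}

\subsection{Background}

\paragraph{DM-type morphisms}
A morphism is \emph{of DM-type} if its base change to any scheme is a Deligne--Mumford stack. This class is stable under composition and base change, and if $g\circ f$ belongs to it then so does $f$.

\paragraph{Obstruction theories}
Let $E\in\mathcal{D}_F^{\leq0}$ have coherent $\HH^0$ and $\HH^{-1}$. We denote by $\V(E)$ the abelian cone stack $h^1/h^0(E^\vee)$ of \cite{bf}. Its groupoid of points over $T\to F$ is $\mathrm{Map}(E|_T,\mathcal{O}_T[1])$. It is a vector bundle stack if $E$ is perfect in $[-1,0]$. By Proposition 2.6 of \cite{bf}, a morphism $\phi:E\to L$ of such complexes induces a closed embedding $\V(L)\to\V(E)$ if and only if
\begin{equation}\label{obs}
\HH^0(\phi)\ \text{is bijective and}\ \HH^{-1}(\phi)\ \text{is surjective.}
\end{equation}
The \emph{intrinsic normal sheaf} of a DM-type morphism $f$ is $\N_f=\V(L_f)$. A \emph{perfect obstruction theory} for $f$ is a morphism $\phi_f:E_f\to L_f$ satisfying (\ref{obs}), with $E_f$ perfect in $[-1,0]$. We put $\E_f=\V(E_f)$.

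\paragraph{Chow groups}
We call a stack \emph{stratified} if it has a stratification by global quotient stacks. This holds if and only if its geometric stabilizers are affine (\cite{k}, Proposition 3.5.9). Hence a stack is stratified if it is of DM-type over a stratified stack, if it is a vector bundle stack over one, or if it is the union of an open and a closed stratified substack.

We use the following facts from \cite{k} (Section 2 and Theorem 2.1.12).
\begin{itemize}
\item[(A1)] Flat pull-back and projective push-forward are functorial, and they commute in cartesian squares.
\item[(A2)] For a closed substack $Y\subset X$, the sequence $A_*(Y)\to A_*(X)\to A_*(X\setminus Y)\to0$ is exact.
\item[(A3)] For $W\to\A^1$ and $a\in k$ there is a Gysin map $A_*(W)\to A_{*-1}(W_a)$, written $\gamma\mapsto\gamma_a$. These maps commute with flat pull-back, with projective push-forward and with each other. The map $\gamma\mapsto\gamma_a$ kills the image of $A_*(W_a)$. For $W=X\times\A^1$ it is a two-sided inverse of the pull-back $\xi\mapsto\xi\times\A^1$. If $W$ is pure-dimensional and flat over $\A^1$, then $[W]_a=[W_a]$.
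\item[(A4)] For a vector bundle stack $\pi:\E\to F$, the map $\pi^*$ is bijective if $F$ is stratified or if $\E$ is a vector bundle.
\end{itemize}
No Gysin maps other than those of principal divisors are taken as known.

\subsection{Specialization}

\begin{definition}
A \emph{family} is a morphism $W\to\A^1$ whose restriction over $\Gm$ is isomorphic to $W_1\times\Gm\to\Gm$. We do not require flatness.
\end{definition}

\begin{lemma}\label{special}
Let $W$ be a family. Every class in $A_*(W_1)$ is of the form $\gamma_1$ with $\gamma\in A_{*+1}(W)$, and $\gamma_0$ depends only on $\gamma_1$.
\end{lemma}

\begin{proof}
The pull-back $A_*(W_1)\to A_{*+1}(W_1\times\Gm)$ is surjective by (A2) and (A3), and restriction to the fibre over $1$ is a left inverse. So that restriction is bijective. By (A2), the map $\gamma\mapsto\gamma_1$ is therefore surjective, with kernel the image of $A_*(W_0)$. On this image $\gamma_0=0$ by (A3).
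\end{proof}

\subsection{Deformation spaces and normal cones}

By a \emph{pair} we mean a DM-type morphism. Morphisms of pairs are commutative squares, and fibre products of pairs are formed on sources and on targets. A morphism of pairs is \emph{smooth} if both of its components are smooth, and is a \emph{cover} if they are also surjective. A pair is \emph{affine} if it is a closed embedding $\Spec A/I\to\Spec A$. Every pair $F\to G$ has an affine cover: take affine atlases $V\to G$ and $U\to F\times_GV$, and embed $U$ in some $V\times\A^N$.

A functor $\Phi$ from pairs to stacks is \emph{local} if it preserves finite disjoint unions and smooth morphisms, sends covers to surjections, and commutes with base change along smooth morphisms. For a cover $u\to f$, the stack $\Phi(f)$ is then the quotient of the smooth groupoid $\Phi(u\times_fu)\rightrightarrows\Phi(u)$, and $u\times_fu$ has an affine cover in turn. By descent, natural transformations between local functors may be defined, and compared, on affine pairs.

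The following statement summarizes the construction of the deformation space (\cite{k}, Section 5.1; \cite{kkp}). For this formulation see \cite{ap}, Theorems 1.2--1.5 and Section 7, and for the finiteness of $D_f$ see \cite{qu}, Lemma 1.1. We keep only an affine line in the base $\mathbb{P}^1$ used there.

\begin{theorem}\label{deformation}
There is a local functor $f\mapsto D_f$ to stacks flat over $\A^1=\Spec k[t]$, whose value on an affine pair is $\Spec A[t,It^{-1}]$. We have $D_{\id_G}=G\times\A^1$, and for $f:F\to G$ the induced morphism $D_f\to G\times\A^1$ is an isomorphism over $\Gm$. The fibre $(D_f)_0$ is the intrinsic normal cone $C_f$, and the closed embedding $C_f\subset\N_f$ is natural in $f$.
\end{theorem}

In particular $f\mapsto C_f$ is local. We also write $C_{F/G}$ for $C_f$.

\begin{lemma}\label{products}
For any morphisms of pairs $f_1\to f_0\leftarrow f_2$, the natural morphism
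\[
D_{f_1\times_{f_0}f_2}\longrightarrow D_{f_1}\times_{D_{f_0}}D_{f_2}
\]
is a closed embedding.
\end{lemma}

\begin{proof}
Replace $f_0$ by an affine cover and $f_1,f_2$ by their pull-backs to it. Then replace $f_1$ and $f_2$ by affine covers. As $D$ is local, each replacement changes our morphism into its base change along a smooth surjection. So we may assume that each $f_i$ is given by an ideal $I_i\subset A_i$. The fibre product is given by the ideal $I=I_1A+I_2A$ of $A=A_1\otimes_{A_0}A_2$, and the ring $A[t,It^{-1}]$ is generated by the images of $A_1[t,I_1t^{-1}]$ and $A_2[t,I_2t^{-1}]$.
\end{proof}

\begin{corollary}\label{closed}
Let $f:F\to G$ be of DM-type. The following natural morphisms are closed embeddings, and are isomorphisms over $\Gm$:
\begin{itemize}
\item[(i)] $D_{f'}\to D_f\times_GG'$, where $f'$ is the base change of $f$ along $G'\to G$;
\item[(ii)] $D_f\to D_h\times_{D_g}(G\times\A^1)$, where $g:G\to M$ is of DM-type and $h=g\circ f$.
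\end{itemize}
\end{corollary}

\begin{proof}
As pairs, $f'=f\times_{\id_G}\id_{G'}$ and $f=h\times_g\id_G$. Over $\Gm$ the two morphisms are the identities of $G'\times\Gm$ and of $G\times\Gm$.
\end{proof}

\begin{example}\label{kappa}
Let $C$ be a cone stack over $G$. Scalar multiplication is a morphism of pairs from $C\times\{0\}\to C\times\A^1$ to the zero section $G\to C$. The first pair has normal cone $C\times\A^1$. Restricting the induced map of cones to $C\times\{1\}$ gives a morphism
\[
\kappa:C\to C_{G/C}
\]
over $G$, natural in $C$. For an ordinary cone $\Spec S$ this is the identification $\gr_{S_+}S=S$. Every cone stack is the quotient of a smooth groupoid of ordinary cones, so $\kappa$ is always an isomorphism.
\end{example}

\section{Construction}

\subsection{Definition of virtual pull-backs}

\begin{condition}
Let $f:F\to G$ be a morphism and $\pi:\E\to F$ a vector bundle stack. As in \cite{m}, we say that $(f,\E)$ satisfies $(\star)$ if $f$ is of DM-type and a closed embedding of cone stacks $i:C_f\to\E$ has been chosen.
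\end{condition}

A perfect obstruction theory provides such an embedding, namely $i_f:C_f\subset\N_f\to\E_f$.

\begin{construction}\label{constr}
Let $(f,\E)$ satisfy $(\star)$, with $\E$ of rank $n$. Given $G'\to G$, denote by $F'$, $D_f'$, $C_f'$ and $\E'$ the base changes to $G'$. Assume that $F'$ is stratified or that $\E$ is a vector bundle. The stack $D_f'$ is a family with fibres $G'$ over $1$ and $C_f'$ over $0$. By Lemma \ref{special} and (A4), there is a unique homomorphism $f^!=f^!_\E:A_*(G')\to A_{*-n}(F')$ such that
\begin{equation}\label{def}
\pi^*f^!(\gamma_1)=i_*(\gamma_0)\qquad\text{for all }\gamma\in A_*(D_f').
\end{equation}
It is called the \emph{virtual pull-back}.
\end{construction}

\begin{remark}
This is the map defined in \cite{m}. By Corollary \ref{closed} (i) and Lemma \ref{special}, we may take $\gamma$ to come from $D_{f'}$. Thus $f^!$ is specialization to $C_{f'}$, followed by push-forward to $\E'$ and by $(\pi^*)^{-1}$. For the class of an integral closed substack $V\subset G'$ we may take $\gamma=[D_{f_V}]$, where $f_V$ is the base change of $f$ to $V$. By flatness, $\gamma_0=[C_{f_V}]$.
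\end{remark}

\subsection{Two fundamental examples}

Let $\pi:\E\to G$ be a vector bundle stack with zero section $s$. The isomorphism $\kappa^{-1}:C_s\to\E$ makes $(s,\E)$ satisfy $(\star)$.

\begin{lemma}\label{zero}
For every stratified stack $T$ over $G$ and every $\beta\in A_*(T)$ we have $s^!\pi^*\beta=\beta$.
\end{lemma}

\begin{proof}
The morphism of pairs $s\to\id_G$ given by $\pi$ is smooth. So $D_s\times_GT\to T\times\A^1$ is smooth, and its fibres over $1$ and $0$ are both identified with $\E\times_GT\to T$. Let $\gamma$ be the pull-back of $\beta\times\A^1$. Then $\gamma_1=\gamma_0=\pi^*\beta$, and (\ref{def}) gives the claim.
\end{proof}

Next let $g:G\to M$ be of DM-type. The morphism of pairs $\id_G\to g$ induces
\[
e:G\times\A^1\to D_g.
\]
This is of DM-type, because its composite with $D_g\to M\times\A^1$ is $g\times\id$. Its fibre $e_1$ is $g$, and its fibre $e_0$ is the zero section $G\to C_g$.

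\begin{lemma}\label{constant}
There is an isomorphism of cone stacks $C_e\simeq C_g\times\A^1$ over $G\times\A^1$. Under it, the natural map $C_{e_1}\to(C_e)_1$ is the identity of $C_g$, and the natural map $C_{e_0}\to(C_e)_0$ is $\kappa^{-1}$.
\end{lemma}

\begin{proof}
Since $D$ and $C$ are local, so are the functors sending $g$ to $C_e$, $C_{e_1}$, $C_{e_0}$ and $C_g\times\A^1$. It therefore suffices to give a natural isomorphism with these properties for an affine pair $I\subset A$.

Write $R=A[t,It^{-1}]=\bigoplus_{n\in\mathbb{Z}}I^nt^{-n}$, where $I^n=A$ for $n\leq0$. The ideal of $e$ is the kernel $J=It^{-1}R$ of $R\to(A/I)[t]$. For $m\geq0$ we have
\[
J^m=\bigoplus_{n\in\mathbb{Z}}I^{\max(m,n)}t^{-n},\qquad
J^m/J^{m+1}=\bigoplus_{n\leq m}(I^m/I^{m+1})\,t^{-n}.
\]
Hence sending the class of $x\in I^m$ to the class of $xt^{-m}\in J^m$ defines a natural isomorphism of graded algebras $(\gr_IA)[t]\to\gr_JR$. The image of $xt^{-m}$ in $R/(t-1)=A$ is $x$, and its image in $R/(t)=\gr_IA$ is the class of $x$ in degree $m$. These are the two assertions about the fibres.
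\end{proof}

If $(g,\E_g)$ satisfies $(\star)$, then so does $(e,\E_g\times\A^1)$, by means of
\begin{equation}\label{eobs}
C_e\simeq C_g\times\A^1\hookrightarrow\E_g\times\A^1.
\end{equation}
We denote the corresponding virtual pull-back by $e^!$.

\section{Basic properties}\label{properties}

The first three theorems are read off from (\ref{def}). Functoriality then follows by applying the first of them to $e^!$.

\begin{theorem}\label{relations}
Let $(f,\E)$ satisfy $(\star)$, and consider a diagram of cartesian squares
\[
\xymatrix{F''\ar[r]^q\ar[d]&F'\ar[r]\ar[d]^{f'}&F\ar[d]^f\\
G''\ar[r]^p&G'\ar[r]&G.}
\]
Each of the following holds whenever the virtual pull-backs in it are defined.
\begin{itemize}
\item[(i)] (Push-forward) If $p$ is projective, or is a proper morphism of DM stacks, then $f^!p_*=q_*f^!$.
\item[(ii)] (Pull-back) If $p$ is flat, then $f^!p^*=q^*f^!$.
\item[(iii)] (Compatibility) Equip $f'$ with the embedding $C_{f'}\hookrightarrow C_f'\hookrightarrow\E'$. Then $f'^!=f^!$ on $A_*(G'')$.
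\item[(iv)] (Restriction to fibres) For $G'\to\A^1$, $a\in k$ and $\alpha\in A_*(G')$, we have $f^!(\alpha_a)=(f^!\alpha)_a$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $c$ be push-forward along a projective $p$, pull-back along a flat $p$, or restriction to the fibre $G'_a$. By base change, $c$ also acts on the Chow groups of the corresponding base changes of $D_f$, $C_f$, $\E$ and $F$. By (A1) and (A3) it commutes with the four operations $\gamma\mapsto\gamma_1$, $\gamma\mapsto\gamma_0$, $i_*$ and $\pi^*$. Therefore
\begin{equation}\label{formal}
\pi^*f^!c(\gamma_1)=\pi^*f^!\big((c\gamma)_1\big)=i_*\big((c\gamma)_0\big)=c\,i_*(\gamma_0)=\pi^*c\,f^!(\gamma_1).
\end{equation}
This proves (ii), (iv) and the projective case of (i).

For (iii), take a class on $D_{f'}\times_{G'}G''$, push it forward along the closed embedding into $D_f\times_GG''$ given by Corollary \ref{closed} (i), and compare the two instances of (\ref{def}).

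Finally let $p$ be a proper morphism of DM stacks. Here $A_*$ is Vistoli's group (\cite{v}; \cite{k}, Theorem 2.1.12 (ii)), so it suffices to treat the class of an integral closed substack $V\subset G''$. We reduce to the projective case by the usual proof of Chow's lemma. There is a finite surjection $X\to V$ from an integral scheme (\cite{lmb}, Th\'eor\`eme 16.6). Cover $X$ by finitely many non-empty affine opens $X_j$, immersed in projective spaces $P_j$. Put $P=\prod P_j$, and let $Y$ be the closure of $\bigcap X_j$ in $X\times P$. Over $X_j$ the scheme $Y$ lies over the graph of $X_j\to P_j$, so $Y\to P$ is quasi-finite. Then $Y\to G'\times P$ is representable, proper and quasi-finite, hence finite. Thus $r:Y\to G''$ and $p\circ r$ are both projective, and $r_*[Y]$ is a non-zero multiple of $[V]$. If $\tilde r$ is the base change of $r$ to $F''$, the projective case gives
\[
f^!p_*r_*[Y]=q_*\tilde r_*f^![Y]=q_*f^!r_*[Y].\qedhere
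\]
\end{proof}

\begin{remark}
Theorem 4.1 of \cite{m} assumes, for the proper case of (i), that $\E$ has a global presentation $[E^1/E^0]$. This is not needed above. For more general proper push-forwards see Appendix B of \cite{hhs}.
\end{remark}

\begin{theorem}[Commutativity]\label{commute}
Let $(f:F\to G,\E)$ and $(g:H\to K,\mathfrak{F})$ satisfy $(\star)$, and let $G'$ map to both $G$ and $K$. Put $F'=F\times_GG'$ and $G''=G'\times_KH$. Assume that $f^!$ and $g^!$ are both defined on $A_*(G')$, as is the case when $F'$ and $G''$ are stratified. Then
\[
g^!f^!=f^!g^!:A_*(G')\to A_*(F'\times_{G'}G'').
\]
\end{theorem}

\begin{proof}
If $F'$ or $G''$ is stratified, so is $F''=F'\times_{G'}G''$, so both composites are defined. If $G''$ is stratified, so are $\E\times_FF''$, its closed substack $C_f\times_FF''$, and hence $D_f\times_GG''$. Thus $g^!$ is defined on the Chow groups of $D_f'$, $C_f'$ and $\E'$. By Theorem \ref{relations} (i), (ii) and (iv), it commutes with the four operations in (\ref{def}). So (\ref{formal}) holds with $c=g^!$.
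\end{proof}

\begin{theorem}
Let $(f,\E)$ satisfy $(\star)$, with $F$ stratified and $\E$ of rank $n$. Then $f^!_\E$ is a bivariant class in $A^n(F\to G)$ in the sense of \cite{f}, Definition 17.1.
\end{theorem}

\begin{proof}
The operation is defined for every $G'\to G$ with $F'$ stratified, in particular for every $G'\to G$ of DM-type. The three axioms are Theorem \ref{relations} (i), Theorem \ref{relations} (ii), and Theorem \ref{commute} for a regular embedding $g$ with its normal bundle.
\end{proof}

From now on $f:F\to G$ and $g:G\to M$ are of DM-type and $h=g\circ f$.

\begin{definition}[\cite{m}, Definition 4.5]\label{triple}
Perfect obstruction theories for $f$, $g$ and $h$ form a \emph{compatible triple} if they fit into a morphism of distinguished triangles
\[
\xymatrix{
f^*E_g\ar[r]^a\ar[d]_{f^*\phi_g}&E_h\ar[r]\ar[d]_{\phi_h}&E_f\ar[r]\ar[d]_{\phi_f}&f^*E_g[1]\ar[d]\\
f^*L_g\ar[r]&L_h\ar[r]&L_f\ar[r]&f^*L_g[1]}
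\]
whose second row is the transitivity triangle.
\end{definition}

The next lemma translates this condition into geometry. A little care is needed because the third arrow of a morphism of triangles is not determined by the first two.

\begin{lemma}\label{kernel}
A compatible triple gives a commutative square over $F$
\[
\xymatrix{C_h\ar[r]^{i_h}\ar[d]&\E_h\ar[d]^\psi\\
f^*C_g\ar[r]^{i_g}&f^*\E_g}
\]
in which $\psi$ is smooth, with fibre $\E_f$ over the zero section. The resulting closed embedding
\[
j:C_f\hookrightarrow C_h\times_{C_g}G\hookrightarrow\E_h\times_{\E_g}G=\E_f
\]
defines the same virtual pull-back as $i_f$.
\end{lemma}

\begin{proof}
Choose a homotopy which makes the left square of Definition \ref{triple} commute, and identify the first row with the cofibre sequence of $a$. Passing to cofibres gives a morphism $\phi_f':E_f\to L_f$ such that $(f^*\phi_g,\phi_h,\phi_f')$ is again a morphism of triangles.

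Apply $\V$, which turns cofibre sequences into fibre sequences. Restricting to normal cones gives the square, with $\psi=\V(a)$, and shows that the kernel of $\psi$ is $\E_f$. As $\mathrm{Ext}^2(E_f|_T,\mathcal{O}_T)=0$ for affine $T$, the map $\psi$ is an $\E_f$-torsor, hence smooth.

The first arrow in $j$ is a closed embedding by Corollary \ref{closed} (ii). The second is the base change of $i_h$, because $i_g$ is a monomorphism. The transitivity triangle is obtained by taking cotangent complexes in the square of pairs $f=h\times_g\id_G$. So, by naturality of $C\subset\N$, the map $j$ is the restriction of $\V(\phi_f')$ to $C_f$.

It remains to compare $\phi_f$ and $\phi_f'$. On $F\times\A^1$, with coordinate $u$, put $\Phi=(1-u)\phi_f+u\phi_f'$. Then $(f^*\phi_g,\phi_h,\Phi)$ is a morphism between the pulled-back triangles. It maps the exact sequence
\[
\HH^{-1}(E_h)\to\HH^{-1}(E_f)\to\HH^0(f^*E_g)\to\HH^0(E_h)\to\HH^0(E_f)\to0
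\]
to the corresponding sequence for cotangent complexes. This map is surjective on the first term and bijective on the third and fourth, so $\Phi$ satisfies (\ref{obs}). We obtain a closed embedding $\iota:C_f\times\A^1\to\E_f\times\A^1$ over $F\times\A^1$, with fibres $i_f$ over $0$ and $j$ over $1$. For any base change and any $\xi\in A_*(C_f')$, (A3) now gives
\[
(i_f)_*\xi=\big(\iota_*(\xi\times\A^1)\big)_0=\big(\iota_*(\xi\times\A^1)\big)_1=j_*\xi.\qedhere
\]
\end{proof}

\begin{theorem}[Functoriality]\label{functoriality}
Suppose that $f$, $g$ and $h$ carry a compatible triple of perfect obstruction theories. Let $M'\to M$ be a morphism such that $F'=F\times_MM'$ and $G'=G\times_MM'$ are stratified. Then, for every $\alpha\in A_*(M')$,
\[
h^!_{\E_h}(\alpha)=f^!_{\E_f}\big(g^!_{\E_g}(\alpha)\big).
\]
\end{theorem}

\begin{proof}
Primes denote base change along $M'\to M$. We write $\pi_f$, $\pi_g$, $\pi_h$ for the projections of the three vector bundle stacks and of their base changes, and $s$ for the zero section of $\E_g$. Form the cartesian square
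\[
\xymatrix{Z'\ar[r]\ar[d]&D_h'\ar[d]\\
G\times\A^1\ar[r]^-e&D_g.}
\]
Then $Z'$ is a family with $Z_1'=G'$ and $Z_0'=C_h'\times_{C_g}G$. By Lemma \ref{kernel}, the base change of $i_h$ along $s$ is a closed embedding $l:Z_0'\to\E_f'$. In particular $Z'$ is stratified, so $e^!$ is defined on $A_*(D_h')$. Choose $\gamma\in A_*(D_h')$ with $\gamma_1=\alpha$, and put
\[
\delta=e^!\gamma\in A_*(Z').
\]

\emph{Step 1: the fibres of $\delta$.} By Lemma \ref{constant}, the embedding (\ref{eobs}) induces $i_g$ on $e_1=g$, and induces $i_g\circ\kappa^{-1}$ on $e_0$. The morphism $e_0$ is also the base change of $s$ along $i_g:C_g\to\E_g$. As $\kappa$ is natural, $s$ induces on $e_0$ the same embedding $i_g\circ\kappa^{-1}$. Theorem \ref{relations} (iv) and (iii) therefore give
\[
\delta_1=e^!(\gamma_1)=g^!\alpha,\qquad\delta_0=e^!(\gamma_0)=s^!(\gamma_0).
\]

\emph{Step 2: $\delta_0$ computes $h^!\alpha$.} We have $\pi_h=\pi_g\circ\psi$, and the base change of the smooth morphism $\psi$ along $s$ is $\pi_f$. We use, in this order, Theorem \ref{relations} (i), the definition of $h^!$, Theorem \ref{relations} (ii) and Lemma \ref{zero}:
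\[
l_*\delta_0=s^!(i_h)_*\gamma_0=s^!\psi^*\pi_g^*h^!\alpha=\pi_f^*s^!\pi_g^*h^!\alpha=\pi_f^*h^!\alpha.
\]

\emph{Step 3: $\delta_0$ computes $f^!g^!\alpha$.} Choose $\epsilon\in A_*(D_f')$ with $\epsilon_1=g^!\alpha$. By Corollary \ref{closed} (ii) we can push $\epsilon$ forward to $Z'$. The resulting class has the same fibre over $1$ as $\delta$. By Lemma \ref{special} it also has the same fibre over $0$. Hence, by Lemma \ref{kernel},
\[
l_*\delta_0=j_*\epsilon_0=\pi_f^*f^!g^!\alpha.
\]
Since $\pi_f^*$ is injective, Steps 2 and 3 prove the theorem.
\end{proof}

\begin{remark}
The family $Z'$ is in general larger than $D_f'$, and need not be flat. For $M'=M=\Spec k[x]$, $G=V(x^2)$ and $F=V(x)$, we have $D_h=\Spec k[t,y]$ with $x=ty$. In it $Z'=V(ty^2)$, while $D_f=V(y^2)$. The extra component lies over $t=0$, and by Lemma \ref{special} it does not affect $\delta_0$. This is why we never have to describe $Z'$.
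\end{remark}

\section{Applications}

If $M$ is pure-dimensional, $G$ is stratified and $g:G\to M$ has a perfect obstruction theory, the virtual class of $G$ is $[G]^{\vv}=g^![M]$. The applications to Gromov--Witten invariants in \cite{m} rest on Theorem \ref{relations} and on the following statement, which is Corollary 4.9 there.

\begin{corollary}
Let $F\stackrel{f}{\to}G\stackrel{g}{\to}M$ be DM-type morphisms with a compatible triple of perfect obstruction theories. If $M$ is pure-dimensional and $F$ and $G$ are stratified, then $f^![G]^{\vv}=[F]^{\vv}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{functoriality} with $M'=M$ and $\alpha=[M]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ap} D. Aranha, P. Pstr\c{a}gowski, \emph{The intrinsic normal cone for Artin stacks}, Ann. Inst. Fourier 74 (2024); arXiv:1909.07478.

\bibitem{bcm} L. Battistella, F. Carocci, C. Manolache, \emph{Virtual classes for the working mathematician}, SIGMA 16 (2020); arXiv:1804.06048.

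\bibitem{bf} K. Behrend, B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem{f} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{hkr} J. Hekking, A. A. Khan, D. Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, arXiv:2511.19412.

\bibitem{hhs} L. Herr, D. Holmes, P. Spelier, \emph{Splitting and loop theorems in logarithmic Gromov--Witten theory}, arXiv:2608.24718.

\bibitem{khan} A. A. Khan, \emph{Intersection theory on derived stacks}, arXiv:1909.01332.

\bibitem{kkp} B. Kim, A. Kresch, T. Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003), 127--136.

\bibitem{k} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999), 495--536.

\bibitem{lmb} G. Laumon, L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

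\bibitem{m} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012), 201--245; arXiv:0805.2065.

\bibitem{park} H. Park, \emph{Virtual pullbacks in Donaldson--Thomas theory of Calabi--Yau 4-folds}, arXiv:2110.03631.

\bibitem{qu} F. Qu, \emph{Virtual pullbacks in $K$-theory}, Ann. Inst. Fourier 68 (2018); arXiv:1608.02524.

\bibitem{rost} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.

\bibitem{v} A. Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989), 613--670.

\end{thebibliography}

\end{document}
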